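\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\proofname}{\normalfont\bfseries Proof}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\HH}{\mathbb H}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\begin{center}
{\LARGE\bf Sobolev inequality and sharp a priori estimates\\[2mm]
in the Calabi problem for HKT-manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
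Let $M$ be a compact HKT-manifold of real dimension $4n$ with trivial
canonical bundle. Alesker and Verbitsky bounded a solution $\phi$ of
$(\Om+\pt\pt_J\phi)^n=e^f\Om^n$ in terms of $\|f\|_{C^0}$. We show that
the same quantity controls the metric defined by $\phi$: it has a uniform
Euclidean Sobolev inequality, Euclidean lower bounds for volumes of balls,
and bounded diameter. For $e^f$ bounded in $L^p$, $p>2$, we obtain such
estimates with the optimal dimension $4n(p-1)/(p-2)$. On the way we find
the optimal bound for the oscillation of $\phi$, which gives
$\osc\phi\le Ce^{\max f/2}$, and we prove that a smooth solution exists
whenever $e^f$ is close to $1$ in an integral sense.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

This article is about the quaternionic Calabi problem posed by Alesker
and Verbitsky in \cite{AV}. We ask how much of the geometry of a solution
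is controlled by the size of its volume form, with no information on
derivatives.

\begin{definition}
Let $M$ be a manifold with complex structures $I,J,K$ such that
$IJ=-JI=K$. A metric $g$ which is Hermitian for all three determines a
$(2,0)$-form $\Om=-\omega_J+\sqrt{-1}\,\omega_K$ on $(M,I)$. If
$\pt\Om=0$, then $g$ is an {\bf HKT-metric} and $\Om$ is an
{\bf HKT-form}.
\end{definition}

We work throughout under the assumptions of \cite[Section 5]{AV}. Thus $M$
is compact and connected, of real dimension $4n$, $\Om$ is an HKT-form with
metric $g$, and $\Theta$ is a nowhere vanishing holomorphic q-positive
$(2n,0)$-form. Such a $\Theta$ exists whenever the canonical bundle of
$(M,I)$ is holomorphically trivial \cite[Remark 1.6]{AV}. We scale it so
that $dV=\Om^n\wedge\bar\Theta$ is a probability measure. Unless another
measure is indicated, $L^p$-norms and volumes $|E|$ refer to $dV$.

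With $\pt_J=J^{-1}\bar\pt J$, the quaternionic Monge-Amp\`ere equation is
\begin{equation}\label{MA}
(\Om+\pt\pt_J\phi)^n=F\,\Om^n,\qquad F=e^f,\qquad \int_MF\,dV=1 .
\end{equation}
Here $f$ and $\phi$ are smooth and real. For a solution,
$\Om_\phi=\Om+\pt\pt_J\phi$ is again an HKT-form \cite[Lemma 4.9]{AV}. Let
$g_\phi$ be its metric, and let $\mu=\Om_\phi^n\wedge\bar\Theta=F\,dV$.

Alesker and Verbitsky conjectured that \eqref{MA} always has a solution.
They proved that it is unique up to a constant and that its oscillation is
bounded in terms of $\|f\|_{C^0}$. This bound was extended to all compact
HKT-manifolds in \cite{AS,S1}. Sroka \cite{S2} proved it on all compact
hyperhermitian manifolds, with a constant depending on $\int F^2|f|^q$ for
some $q>2n$, and so on $\|F\|_{L^p}$ for any $p>2$. Smooth solutions are
known to exist on flat hyperk\"ahler manifolds \cite{A} and, more
generally, on hyperk\"ahler \cite{DS} and locally conformally
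hyperk\"ahler manifolds \cite{GV}. Continuous weak solutions in the locally
flat case are constructed in \cite{GTV}.

Our main result passes from the potential $\phi$ to the metric $g_\phi$.

\begin{theorem}\label{T:geom}
Let $2<p\le\infty$ and $N=4n\frac{p-1}{p-2}$, so that $N=4n$ for
$p=\infty$. Let $\phi$ solve \eqref{MA}, with $\|F\|_{L^p}\le A$. There is
a constant $C$, depending only on $M,\Om,p,A$, with the following
properties.
\begin{description}
\item[(i)] For every Lipschitz function $v$,
\[
\Big(\int_M|v|^{\frac{2N}{N-2}}d\mu\Big)^{\frac{N-2}{N}}
\le C\int_M\big(|dv|_{g_\phi}^2+v^2\big)\,d\mu .
\]
\item[(ii)] Every $g_\phi$-ball of radius $r\le1$ has $\mu$-measure at
least $r^N/C$, and $\operatorname{diam}(M,g_\phi)\le C$. The metrics
$g_\phi$ with $\|F\|_{L^p}\le A$ form a Gromov--Hausdorff precompact set.
\end{description}
Moreover, there is $C'$, depending only on $M,\Om,\|f\|_{C^0}$, such that
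\begin{description}
\item[(iii)] $\|v\|_{L^{4n/(2n-1)}}\le C'\|dv\|_{L^2}$ for all $v$ of mean
zero, and balls of radius $r\le1$ have volume at least $r^{4n}/C'$. Here
norms, means and volumes are those of the Riemannian manifold $(M,g_\phi)$.
\end{description}
On no manifold $M$ can $N$ be replaced by a smaller number in (i) or (ii).
\end{theorem}

The proof uses two further results. For a bounded function $H\ge0$ with
decreasing rearrangement $H^*$ on $(0,1)$, put
\[
m_H(s)=\int_0^sH^*=\sup_{|E|\le s}\int_EH\,dV,\qquad
X_H(s)=\frac{m_H(s)}{\sqrt s},
\]
\[
\cN_s(H)=\int_0^s\big(X_H(t)+X_H(t)^{1/n}\big)\frac{dt}t,\qquad
\cN=\cN_1 .
\]
In terms of Lorentz norms,
$\cN(H)=\|H\|_{L^{2,1}}+\|H\|_{L^{2,1/n}}^{1/n}$. The first result gives
the exact dependence on $F$ of the constant in the zero order estimate.

\begin{theorem}\label{T:osc}
Every solution of \eqref{MA} satisfies $\osc\phi\le C\,\cN(F)$, where $C$
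depends only on $M,\Om$. In particular,
\[
\osc\phi\le C_p\|F\|_{L^p}^{\frac p{2p-2}}\quad(2<p<\infty),\qquad
\osc\phi\le C e^{\frac12\max f}.
\]
On the flat torus $\HH^n/\ZZ^{4n}$ the bound $\cN(F)$ is attained up to
constants for every profile $m_F$ (Proposition \ref{P:torus}), and these
exponents cannot be lowered.
\end{theorem}

The second result is an existence theorem. For $h$ of mean zero, let
$\|h\|_{H^{-1}}$ be the supremum of $\int hv\,dV$ over $\|dv\|_{L^2}\le1$.

\begin{theorem}\label{T:exist}
There is $\eps>0$, depending only on $M,\Om$, such that \eqref{MA} has a
smooth solution whenever, for some $s\in(0,1]$,
\begin{equation}\label{small}
\cN_s(F)\le\eps\qquad\text{and}\qquad\|F-1\|_{H^{-1}}\le\eps\sqrt s .
\end{equation}
\end{theorem}

\begin{remark}
Condition \eqref{small} puts no bound on $\max f$, on $\min f$, or on the
derivatives of $f$. It holds for all but finitely many terms of any
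sequence of densities which is bounded in $L^p$, $p>2$, and converges
weakly to $1$. Any solution can serve as the background form, so the set
of smooth densities for which \eqref{MA} is solvable is open in the
$L^p$-topology. We do not prove the conjecture of \cite{AV} for arbitrary
$f$.
\end{remark}

\begin{remark}
For K\"ahler metrics, estimates like Theorem \ref{T:geom}, with Sobolev
exponents below the Euclidean one, are due to Guo, Phong, Song and Sturm
\cite{GPSS1,GPSS2}. From them and from \cite{GPT} we take the idea of
comparing with an auxiliary Monge-Amp\`ere equation. Sroka
\cite[Section 4]{S2} points out that its quaternionic version is hindered
by the lack of an existence theorem. Theorem \ref{T:exist} supplies enough
solutions for this purpose. The endpoint exponents come from a critical
Sobolev inequality for the Monge-Amp\`ere operator (Proposition
\ref{P:sob}). The iteration in Section \ref{S:zero} follows Ko\l odziej
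\cite{K}. The computation in Section \ref{S:second} is modelled on
\cite{A,DS,GV}, and its test function is that of \cite{GV}.
\end{remark}

\section{Positive forms and rearrangements}

This section fixes notation and collects elementary facts. The letters
$c,C$ stand for positive constants depending only on $M,\Om$, unless
stated otherwise. Put $D=\pt\pt_J$. Inequalities between q-real
$(2,0)$-forms or $(2n,0)$-forms refer to q-positivity
\cite[Section 3.2]{AV}. A product of $n$ non-negative $(2,0)$-forms is
non-negative. For real $u$ one has $\pt u\wedge\pt_Ju\ge0$ and
\[
D\chi(u)=\chi'(u)Du+\chi''(u)\,\pt u\wedge\pt_Ju .
\]
For a $(2n,0)$-form $\eta$ we write $\int\eta$ instead of
$\int\eta\wedge\bar\Theta$.

The letter $S$ always denotes a product of $n-1$ smooth, $\pt$-closed,
non-negative $(2,0)$-forms. The symmetric pairing
\[
\langle du,dv\rangle_S=\tfrac12(\pt u\wedge\pt_Jv+\pt v\wedge\pt_Ju)\wedge S
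\]
is positive semidefinite. For $S=\Om^{n-1}$ we have
$|dv|_S^2=c_n|dv|_g^2\,\Om^n$, and likewise for any HKT-form. Since
$d\bar\Theta=0$, Stokes' formula gives, on taking real parts,
\begin{equation}\label{parts}
\int v\,Du\wedge S=-\int\langle du,dv\rangle_S .
\end{equation}
This holds for Lipschitz $v$ and $u\in C^{1,1}$, provided that one of them
has compact support in the domain of $S$. In particular
$\int\Om_\psi^k\wedge\Om^{n-k}=1$ for all smooth $\psi$ and all $k$.

\begin{lemma}\label{L:comp}
Let $\Om_\psi\ge0$ on $M$ and $U=\{\psi<-t\}$. Then
$\int_U\Om_\psi^k\wedge\Om^{n-k}\le\int_U\Om_\psi^n$ for $0\le k\le n$.
\end{lemma}

\begin{proof}
If $\chi$ is smooth and non-increasing, then
$\int\chi(\psi)D\psi\wedge S\ge0$ by \eqref{parts}. Let $\chi$ increase to
the indicator of $(-\infty,-t)$. We get
$\int_U\Om\wedge S\le\int_U\Om_\psi\wedge S$. Apply this $n-k$ times.
\end{proof}

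The operator $\Delta u=Du\wedge\Om^{n-1}/\Om^n$ is elliptic and
self-adjoint for $dV$. A solution of \eqref{MA} satisfies
$\Delta\phi\ge-1$. Green's formula, and the inequality
$\phi\le\tau+e^{\tau\Delta}\phi$ for the heat semigroup, give respectively
\begin{equation}\label{sup}
\max\phi\le\int\phi\,dV+C,\qquad
\max\phi\le\tau+C_\tau\|\phi\|_{L^2}\quad(\tau>0).
\end{equation}

\begin{lemma}\label{L:N}
Let $H\ge0$ be bounded and $0<s\le1$.
\begin{description}
\item[(i)] $\sum_{j\ge0}(X_H+X_H^{1/n})(2^{-j}s)\le3\,\cN_s(H)$, and
$\|H\|_{L^2}^2\le3\,\cN(H)^2$.
\item[(ii)] If $\int H\,dV=1$, then $m_H(s)\ge s$ and
$\cN_s(H)\ge s^{1/2n}$.
\item[(iii)] Let $2<p\le\infty$, $\beta=\frac p{2p-2}\in[\frac12,1)$ and
$Y=\|H\|_{L^p}^\beta\|H\|_{L^1}^{1-\beta}$. Then
$\cN(H)\le C_p(Y+Y^{1/n})$.
\end{description}
\end{lemma}

\begin{proof}
The function $m_H$ is concave and vanishes at $0$. This gives (ii), and
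also $X_H(t)\ge X_H(s)/2$ for $s/2\le t\le s$, whence the first part of
(i). The second part follows, since $H^*(t)^2\le X_H(t)^2/t$ and
$X_H\le3\cN(H)$. By H\"older's inequality,
\[
X_H(t)\le\min\big(\|H\|_{L^p}\,t^{\frac12-\frac1p},\
\|H\|_{L^1}\,t^{-\frac12}\big).
\]
The two power functions meet at height $Y$. Integrating on both sides of
the meeting point gives (iii).
\end{proof}

\section{Sobolev inequality for the Monge-Amp\`ere operator}\label{S:sob}

The main result of this section is Proposition \ref{P:sob}. We prove it by
replacing the factors $\Om$ in a double integral by $Du$, one at a time.

\subsection{An approximate fundamental solution}

Let $\rho_x=c_0\operatorname{dist}_g(x,\cdot)^2$, where the constant $c_0$
is chosen so that $D\rho_x=\Om$ at $x$. Near $x$, uniformly in $x$,
\[
D\rho_x=\Om+O(\rho_x^{1/2}),\qquad
\pt\rho_x\wedge\pt_J\rho_x=\tfrac12\rho_x\,\Pi .
\]
Here $\Pi$ is the pull-back of $\Om$ under the orthogonal projection onto
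a quaternionic line containing $\operatorname{grad}\rho_x$. The second
formula is pointwise and uses only $|d\rho_x|^2=4c_0\rho_x$. So it can be
checked on $\HH$, where $|q|^2$ has Laplacian $8$ and squared gradient
$4|q|^2$.

For $\epsilon>0$ put $r=r(x,y)=(\rho_x(y)+\epsilon^2)^{1/2}$, which is
symmetric in $x,y$, and put $\tau=\rho_x/r^2\in[0,1)$. Differentiating in
$y$, we find
\begin{align*}
D(-r^{-2})&=r^{-4}\big(\Om-\tau\Pi+O(r)\big),\\
D(-r^{-1})&=\tfrac12r^{-3}\big(\Om-\tfrac34\tau\Pi+O(r)\big),\\
D\log r&=\tfrac12r^{-2}\big(\Om-\tfrac12\tau\Pi+O(r)\big).
\end{align*}
Set $G_x=-r^{-2}-\Lambda r^{-1}$ and $h_x=\log r$. We fix $\Lambda$ so
large that the second term of $G_x$ absorbs the error in the first
formula. Then we fix $R>0$ so small that, for $\epsilon\le R$ and within
distance $2R$ of $x$, the function $\rho_x$ is smooth,
$\frac12\Om\le D\rho_x\le2\Om$, and
\begin{gather}
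0<-G_x\le2r^{-2},\qquad
r^{-4}(\Om-\tau\Pi)\le DG_x\le2r^{-4}\Om,\label{G}\\
\pt h_x\wedge\pt_Jh_x\le\tfrac15r^{-2}\Om\le Dh_x .\label{h}
\end{gather}

\subsection{The inequality}

Let $B$ be a ball of radius $R$. Let $u,w$ be smooth functions on $B$ such
that
\begin{equation}\label{uw}
Du\ge0,\qquad D(u+w)\ge0,\qquad
v:=\max(w,0)\ \text{ has compact support in }B.
\end{equation}

\begin{lemma}\label{L:two}
For $x\in B$ and every integer $j\ge1$,
\begin{align}
\int v^{j+1}DG_x\wedge S&\le(j+1)\int|G_x|\,v^jDu\wedge S,\label{jensen}\\
\int v^{j+1}Dh_x\wedge S&\le\frac{(j+1)^2}{j}\int v^jDu\wedge S.
\label{hardy}
\end{align}
\end{lemma}

\begin{proof}
The function $v^{j+1}$ is $C^{1,1}$, and
$D(v^{j+1})\ge(j+1)v^jDw\ge-(j+1)v^jDu$ almost everywhere. By
\eqref{parts}, the left side of \eqref{jensen} equals
$\int G_xD(v^{j+1})\wedge S$. Since $G_x<0$, this proves \eqref{jensen}.

Denote the left side of \eqref{hardy} by $Z$. By \eqref{parts}, the
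Cauchy--Schwarz inequality and \eqref{h},
\[
Z=-(j+1)\int v^j\langle dv,dh_x\rangle_S
\le(j+1)\,Z^{1/2}\Big(\int v^{j-1}|dv|_S^2\Big)^{1/2}.
\]
Finally, $j\int v^{j-1}|dv|_S^2=-\int v^jDw\wedge S\le\int v^jDu\wedge S$.
\end{proof}

\begin{proposition}\label{P:sob}
Under the assumptions \eqref{uw},
\[
\int v^{2n+2}\,dV\le C\Big(\int v\,(Du)^n\Big)^2 .
\]
\end{proposition}

\begin{proof}
For $0\le k\le n$ and $x\in B$ define
\begin{gather*}
T_k=(Du)^k\wedge\Om^{n-k},\qquad
\nu_k(x)=\int v^{n+1-k}(Du)^k\wedge(DG_x)^{n-k},\\
Q_k=\int\nu_k\,v^{n+1-k}\,T_k .
\end{gather*}
We claim that $Q_k\le CQ_{k+1}$ for $k<n$, with $C$ independent of
$\epsilon$. Put $j=n-k$ and $S=(Du)^k\wedge(DG_x)^{j-1}$. By
\eqref{jensen} and the upper bounds in \eqref{G},
\begin{equation}\label{step1}
\nu_k(x)\le C\int r(x,\cdot)^{2-4j}\,v^j\,T_{k+1}.
\end{equation}
Since $\Pi^2=0$, we have
$j\,\Om\wedge(\Om-\Pi)^{j-1}-\Om^j=(j-1)(\Om-\Pi)^j$. So the lower bounds
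in \eqref{G} and \eqref{h} give $r^{2-4j}T_k\le5j\,Dh_x\wedge S$. Now
\eqref{hardy} yields
\begin{equation}\label{step2}
\int r(x,\cdot)^{2-4j}\,v^{j+1}\,T_k\le C\,\nu_{k+1}(x).
\end{equation}
Substitute \eqref{step1} into $Q_k$ and exchange the two integrations. As
$r$ is symmetric, the inner integral is the left side of \eqref{step2}.
This proves the claim.

Therefore $Q_0\le CQ_n=C(\int v(Du)^n)^2$. On the other hand,
\[
(DG_x)^n\ge r^{-4n}(1-\tau)\Om^n=\epsilon^2r^{-4n-2}\Om^n .
\]
The last form has integral at least $c$ over $\{\rho_x\le\epsilon^2\}$.
Hence $\liminf_{\epsilon\to0}\nu_0(x)\ge c\,v(x)^{n+1}$, and Fatou's lemma
finishes the proof.
\end{proof}

\section{The sharp zero order estimate}\label{S:zero}

In this section $\phi$ is a solution of \eqref{MA}, $m=m_F$ and $X=X_F$.
The next lemma treats small and large drops in level together. These two
regimes account for the two terms of $\cN$.

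\begin{lemma}\label{L:level}
Let $|\{\phi<-t\}|\le s\le1$, let $\delta>0$ and $\lambda=\max(1,\delta)$.
Then, with $C_1\ge1$ depending only on $M,\Om$,
\[
(\delta/\lambda)^{2n}\,|\{\phi<-t-\delta\}|\le
C_1\big(s+m(s)/\lambda\big)^2 .
\]
\end{lemma}

\begin{proof}
Choose a smooth convex function $\kappa\ge-t-2\delta$ with
$0\le\kappa'\le1$ and $\kappa(y)=y$ for $y\ge-t-\delta$. Put
$\psi=\kappa(\phi)$. Then $\Om_\psi\ge0$, the set $U=\{\phi<-t\}$ equals
$\{\psi<-t\}$, and $\psi=\phi$ near $M\setminus U$. Since $\Om_\psi^n$ and
$\Om_\phi^n$ have the same total mass, Lemma \ref{L:comp} gives
\begin{equation}\label{mixed}
\int_U\Om_\psi^k\wedge\Om^{n-k}\le\int_U\Om_\psi^n=\int_U\Om_\phi^n\le m(s).
\end{equation}

Let $B$ be the ball of radius $R$ about a point $x$, and let
$b=3/(c_0R^2)$, so that $b\rho_x=3$ on $\pt B$. The functions
\[
w=(-\psi-t-\delta b\rho_x)/\lambda,\qquad u=\psi/\lambda+(b+2)\rho_x
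\]
satisfy \eqref{uw}, and $Du\le\Om_\psi/\lambda+C\Om$. The function $v$
vanishes outside $U$ and is at most $2\delta/\lambda$. By \eqref{mixed},
\[
\int v\,(Du)^n\le C\,(\delta/\lambda)\big(s+m(s)/\lambda\big).
\]
On $\{\phi<-t-\delta\}\cap\{b\rho_x<\frac12\}$ we have
$v\ge\delta/2\lambda$. Apply Proposition \ref{P:sob}, and cover $M$ by a
fixed finite family of the sets $\{b\rho_x<\frac12\}$.
\end{proof}

\begin{proposition}\label{P:inf}
Let $s_0=1/(8C_1)$. If $|\{\phi<-t\}|\le s\le s_0$, then
$\min\phi\ge-t-C\,\cN_s(F)$.
\end{proposition}

\begin{proof}
Take $\delta=\sqrt{8C_1}\,(X(s)+X(s)^{1/n})$ in Lemma \ref{L:level}, and
recall that $s\le m(s)=\sqrt s\,X(s)$. We obtain
\[
|\{\phi<-t-\delta\}|\le
\begin{cases}
4C_1\,sX(s)^2\delta^{-2n}&\text{if }\delta\le1,\\
2C_1s^2+2C_1\,sX(s)^2\delta^{-2}&\text{if }\delta\ge1 .
\end{cases}
\]
In both cases the right side is at most $s/2$. Repeat the argument with
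$(t+\delta,s/2)$ in place of $(t,s)$, and so on. By Lemma \ref{L:N}(i),
the successive values of $\delta$ add up to at most $C\cN_s(F)$. So the
open set $\{\phi<-t-C\cN_s(F)\}$ has measure zero, and is empty.
\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Theorem \ref{T:osc}]
Normalize $\max\phi=0$. By \eqref{sup}, $|\{\phi<-C/s_0\}|\le s_0$.
Proposition \ref{P:inf} gives $\osc\phi\le C+C\cN(F)$, and $\cN(F)\ge1$.
The $L^p$ bounds follow from Lemma \ref{L:N}(iii). Optimality is proven in
Section \ref{S:opt}.
\end{proof}

\section{Second order estimate and existence of solutions}\label{S:second}

We now show that a solution of small oscillation has bounded derivatives.
The threshold for smallness does not depend on $f$.

Put $\omega=\Om_\phi$. Let $\lambda_1,\dots,\lambda_n$ be its eigenvalues
with respect to $\Om$, and set
\[
\sigma=\sum\lambda_i,\qquad\sigma'=\sum\lambda_i^{-1},\qquad
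Lu=n\,Du\wedge\omega^{n-1}/\omega^n .
\]
Thus $L\phi=n-\sigma'$. We write $C_f$ for constants which may also depend
on $\|f\|_{C^2}$.

\begin{lemma}\label{L:trace}
One has $L\sigma\ge-C_0\,\sigma\sigma'-C_f$, where $C_0>0$ depends only on
$M,\Om$.
\end{lemma}

\begin{proof}
Let $\nabla$ be the Obata connection, the torsion free connection
preserving $I,J,K$. Define a parallel isomorphism $e\mapsto e'$ from
$T^{1,0}M$ to $T^{0,1}M$ by $\pt_Ju(e)=du(e')$. Let $e_a$ be a frame of
$T^{1,0}M$ with dual frame $e^a$. On $(k,0)$-forms,
$\pt=\sum e^a\wedge\nabla_{e_a}$ and $\pt_J=\sum e^a\wedge\nabla_{e_a'}$.
At a given point choose the frame so that $e_{2i}'=\bar e_{2i-1}$,
$e_{2i-1}'=-\bar e_{2i}$, and
\[
\Om=\sum e^{2i-1}\wedge e^{2i},\qquad
\omega=\sum\lambda_i\,e^{2i-1}\wedge e^{2i}.
\]
Write $\hat a=\lceil a/2\rceil$, $\omega_i=\omega_{2i-1,2i}$, and
\[
\Delta_{ab}=\nabla^2_{e_a,e_b'}-\nabla^2_{e_b,e_a'},\qquad
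\Delta_i=\Delta_{2i-1,2i}.
\]
Components are always taken after differentiating. Then
$Lu=\sum\Delta_iu/\lambda_i$. Exchanging two covariant derivatives of
$\omega$ produces a curvature term of size $O(\sigma)$, with a constant
depending only on $M,\Om$.

\emph{Step 1.} Write $x_a=\nabla_{e_a}$ and $y_a=\nabla_{e_a'}$. The
equations $\pt\omega=\pt_J\omega=0$ read
\begin{equation}\label{cyc}
x_a\omega_{bc}=x_b\omega_{ac}-x_c\omega_{ab},\qquad
y_a\omega_{bc}=y_b\omega_{ac}-y_c\omega_{ab}.
\end{equation}
Consequently, modulo $O(\sigma)$,
\begin{align*}
(x_ay_b-x_by_a)\omega_{cd}
&=y_c(x_a\omega_{bd}-x_b\omega_{ad})-y_d(x_a\omega_{bc}-x_b\omega_{ac})\\
&=(x_cy_d-x_dy_c)\omega_{ab}.
\end{align*}
In particular $\Delta_j\omega_i=\Delta_i\omega_j+O(\sigma)$.

\emph{Step 2.} Let $\mathcal B_i$ consist of the real and imaginary parts
of $e_{2i-1}$ and $e_{2i}$. Up to curvature,
$\Delta_i=\sum_{\xi\in\mathcal B_i}\nabla^2_{\xi,\xi}$. Differentiate the
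logarithm of \eqref{MA} twice along the $\nabla$-geodesic with velocity
$\xi$, in a parallel frame. The logarithm of $\omega^n$ is, up to a
constant, half the logarithm of the determinant of the Hermitian matrix
corresponding to $\omega$. Hence
\[
\sum_j\frac{\nabla^2_{\xi,\xi}\omega_j}{\lambda_j}
-\frac12\sum_{a,b}\frac{|\nabla_\xi\omega_{ab}|^2}
{\lambda_{\hat a}\lambda_{\hat b}}\ge-C_f .
\]
Sum over $\xi\in\bigcup\mathcal B_i$ and use Step 1. We get
\begin{equation}\label{twice}
\operatorname{Re}\sum_{i,j}\frac{\Delta_j\omega_i}{\lambda_j}
\ge\frac P2-C\sigma\sigma'-C_f,\qquad
P:=\sum_{\xi,a,b}\frac{|\nabla_\xi\omega_{ab}|^2}
{\lambda_{\hat a}\lambda_{\hat b}} .
\end{equation}

\emph{Step 3.} The function $\sigma$ is the contraction of $\omega$ with
the fixed smooth bivector $\Om^{-1}$. By the Leibniz rule,
\[
L\sigma\ge\operatorname{Re}\sum_{i,j}\frac{\Delta_j\omega_i}{\lambda_j}
-C\sum_{a,b,c}\frac{|x_a\omega_{bc}|+|y_a\omega_{bc}|}{\lambda_{\hat a}}
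-C\sigma\sigma'.
\]
By \eqref{cyc},
$|x_a\omega_{bc}|+|y_a\omega_{bc}|\le C(P\lambda_{\hat a}\sigma)^{1/2}$.
So the middle term is at most
$C(P\sigma\sigma')^{1/2}\le P/2+C\sigma\sigma'$ in absolute value. Together
with \eqref{twice}, this proves the lemma.
\end{proof}

\begin{proposition}\label{P:second}
Let $\eps_0=1/(4C_0)$. If $\phi$ solves \eqref{MA} and
$\osc\phi\le\eps_0$, then $C_f^{-1}\Om\le\Om_\phi\le C_f\Om$. For each
$k$, the $C^k$-norm of $\phi-\min\phi$ is bounded in terms of $M,\Om,k$ and
finitely many derivatives of $f$.
\end{proposition}

\begin{proof}
Put $\eta=\phi-\min\phi+\eps_0$, so that $\eps_0\le\eta\le2\eps_0$. At a
maximum point of $\sigma/\eta$ we have
$L\sigma\le(\sigma/\eta)L\eta=(\sigma/\eta)(n-\sigma')$. By Lemma
\ref{L:trace},
\[
\sigma'/2\le(1-C_0\eta)\sigma'\le n+C_f\,\eta/\sigma
\]
at this point. Since $\prod\lambda_i=e^f$, we have $\sigma\ge ne^{f/n}$.
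This bounds $\sigma'$ at the point, and hence $\sigma$ as well. So
$\sigma\le C_f$ everywhere, and the equation bounds the $\lambda_i$ from
below.

In $I$-holomorphic coordinates, $g_\phi=g+T(\operatorname{Hess}\phi,x)$.
Here $T(Z,x)$ is a fixed positive multiple of the average of the quadratic
form $Z$ under $1,I,J(x),K(x)$. It is linear in $Z$ and smooth in $x$. For
$Z\ge0$ it is non-negative, with norm comparable to that of $Z$. The
equation prescribes $(\det g_\phi)^{1/4n}$, which is concave and uniformly
elliptic on a compact convex set of positive matrices containing the
values of $g_\phi$. For equations of this structure, the Evans--Krylov
theorem \cite[Theorem 1.2]{TWWY} bounds $\phi$ in $C^{2,\alpha}$ in terms
of its $C^0$-norm and a H\"older norm of the right side. Schauder
estimates give the higher derivatives.
\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Theorem \ref{T:exist}]
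We first show that, for small $\eps$, condition \eqref{small} forces
$\osc\phi\le\eps_0$. Normalize $\int\phi\,dV=0$. By \eqref{parts},
\[
c\,\|d\phi\|_{L^2}^2\le
\sum_{k=0}^{n-1}\int|d\phi|^2_{\omega^k\wedge\Om^{n-1-k}}
=\int\phi\,(1-F)\,dV\le\eps\sqrt s\,\|d\phi\|_{L^2}.
\]
The Poincar\'e inequality gives $\|\phi\|_{L^2}\le C\eps\sqrt s$. For small
$\eps$ it follows that $|\{\phi<-\eps_0/4\}|\le s$, and Lemma
\ref{L:N}(ii) gives $s\le s_0$. By Proposition \ref{P:inf} and
\eqref{sup}, $|\phi|\le\eps_0/4+C\eps\le\eps_0/2$.

Now let $F_t=1+t(F-1)$, $0\le t\le1$. These densities also satisfy
\eqref{small}, because $m_{F_t}(y)=(1-t)y+t\,m_F(y)\le m_F(y)$. The set of
$t$ for which \eqref{MA} is solvable with density $F_t$ contains $0$. It is
closed by Proposition \ref{P:second}. It is open by the implicit function
theorem: by \eqref{parts}, the linearization $F_tL$ is elliptic and
self-adjoint for $dV$, and its kernel consists of the constants.
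\end{proof}

\begin{corollary}\label{C:aux}
There is $\eps_1>0$, depending only on $M,\Om$, with the following
property. For every smooth $H\ge0$ with $\cN(H)\le\eps_1$ there is a smooth
$\psi$ such that
\[
\Om_\psi>0,\qquad\Om_\psi^n\ge H\,\Om^n,\qquad\osc\psi\le\eps_0 .
\]
\end{corollary}

\begin{proof}
Put $F'=1-\int H\,dV+H$. By Lemma \ref{L:N}(i),
$\|H\|_{L^2}\le2\eps_1$. So for small $\eps_1$ we have $F'>H$ and
$\|F'-1\|_{H^{-1}}\le C\eps_1$. Also
$\cN_s(F')\le\cN_s(1)+\eps_1$. Fix $s$ with $\cN_s(1)\le\eps/2$, and then
take $\eps_1$ so small that $F'$ satisfies \eqref{small}. The solution with
density $F'$ has the required properties, by the preceding proof.
\end{proof}

\section{Geometry of the solutions}

In this section we prove the estimates of Theorem \ref{T:geom}. Constants
may now depend on $p$ and $A$; note that $A\ge1$. Let
$\beta=\frac p{2p-2}$, so that $2/N=(1-\beta)/n$. Write
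\[
\|v\|_*^2=\int\big(|dv|^2_{g_\phi}+v^2\big)\,d\mu .
\]

\begin{lemma}\label{L:FK}
For every compact $E\subset M$ and every Lipschitz function $v$,
\[
\int_Ev^2\,d\mu\le C\,\mu(E)^{2/N}\,\|v\|_*^2 .
\]
\end{lemma}

\begin{proof}
We may assume that $\mu(E)>0$. Choose a smooth $\chi$ with
$1_E\le\chi\le1$ and $\int\chi\,d\mu\le2\mu(E)$. Put
\[
\theta=c\,A^{-\beta}\mu(E)^{\beta-1},\qquad H=\theta\chi F .
\]
Then $\|H\|_{L^p}^\beta\|H\|_{L^1}^{1-\beta}\le2c$. If $c$ is small,
depending only on $M,\Om,p$, then $\cN(H)\le\eps_1$ by Lemma
\ref{L:N}(iii). Let $\psi$ be given by Corollary \ref{C:aux}. On $E$ we
have $\Om_\psi^n\ge\theta\,\omega^n$. The inequality of arithmetic and
geometric means gives, on all of $M$,
\[
L(\psi-\phi)=n\,\frac{\Om_\psi\wedge\omega^{n-1}}{\omega^n}-n
\ge n\,\theta^{1/n}1_E-n .
\]
By Theorem \ref{T:osc}, we can add a constant to $\phi-\psi$ to get a
function $\eta$ with $1\le\eta\le C$. Apply \eqref{parts} with
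$S=\omega^{n-1}$:
\[
\int\frac{v^2}\eta\,(-L\eta)\,d\mu
=n\int\Big(\frac{2v}\eta\langle dv,d\eta\rangle_S
-\frac{v^2}{\eta^2}|d\eta|_S^2\Big)\le n\int|dv|_S^2 .
\]
Therefore $\theta^{1/n}\int_Ev^2d\mu\le C\|v\|_*^2$. It remains to note
that $\theta^{-1/n}=C\mu(E)^{2/N}$.
\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Theorem \ref{T:geom}]
(i) We use Maz'ya's truncation, as in \cite{BCLS}. We may assume $v\ge0$.
For $k\in\ZZ$ put $v_k=\min((v-2^k)_+,2^k)$ and $E_k=\{v\ge2^{k+1}\}$. The
$v_k$ are non-negative and add up to $v$, and their differentials are
non-zero on disjoint sets. So $\sum\|v_k\|_*^2\le\|v\|_*^2$. Let
$q=2N/(N-2)$. Lemma \ref{L:FK} gives
$4^k\mu(E_k)^{2/q}\le C\|v_k\|_*^2$. Hence
\[
\int v^q\,d\mu\le C\sum_k2^{kq}\mu(E_k)\le C\sum_k\|v_k\|_*^q
\le C\|v\|_*^q .
\]

(ii) Let $B_r$ be the $g_\phi$-ball of radius $r\le1$ about $x$, and let
$a(r)=\mu(B_r)/r^N$. Applying (i) to
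$(r-\operatorname{dist}_{g_\phi}(x,\cdot))_+$, we get
\[
a(r/2)^{1-2/N}\le C\,a(r).
\]
If $a(r)$ is below a certain uniform constant, this implies
$a(r/2)\le a(r)/2$, and then $a(2^{-k}r)\to0$. That is impossible, since
$g_\phi$ is smooth, $F>0$ and $N\ge4n$. So $a(r)\ge1/C$. As $\mu(M)=1$,
there are at most $Cr^{-N}$ disjoint balls of radius $r$. Placing unit
balls along a minimizing geodesic bounds the diameter, and Gromov's
criterion gives precompactness.

(iii) Now let constants depend on $\|f\|_{C^0}$, and take $p=\infty$. The
measures $dV$ and $\mu$ and the Riemannian measures of $g$ and $g_\phi$ are
all comparable. So the volume bound follows from (ii). We have
$|dv|_g^2\le\sigma|dv|_{g_\phi}^2$ and $\int\sigma\,dV=n$. For $v$ of mean
zero, the $L^1$ Poincar\'e inequality of the fixed metric $g$ therefore
gives
\[
\|v\|_{L^1}\le C\int|dv|_g\,dV
\le C\Big(\int|dv|_{g_\phi}^2\,dV\Big)^{1/2}.
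\]
By interpolation,
$\|v\|_{L^2}\le\delta\|v\|_{L^q}+C_\delta\|v\|_{L^1}$ for every
$\delta>0$. Substitute this into (i) and take $\delta$ small.
\end{proof}

\section{Optimality of the estimates}\label{S:opt}

We end with the examples which prove the last assertions of Theorems
\ref{T:geom} and \ref{T:osc}.

\begin{proposition}
On any $M$, and for any $N'<N$, statements (i) and (ii) of Theorem
\ref{T:geom} fail for some $A$ if $N$ is replaced by $N'$.
\end{proposition}

\begin{proof}
For $N'<4n$ they fail already for the metric $g$. So let $p<\infty$ and
$N'\ge4n$. As we saw, (i) then implies (ii), and it suffices to disprove
(ii).

Take $a\in(1-2/p,1)$ and keep the notation of Section \ref{S:sob}. We have
\[
D(r^{2a})=a\,r^{2a-2}\big(\Om-\tfrac{1-a}2\tau\Pi+O(r)\big).
\]
Let $\phi=\delta\chi r^{2a}$, where $\chi$ is a fixed cut-off function
equal to $1$ near $x$ and $\delta>0$ is small and fixed. Uniformly as
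$\epsilon\to0$, the form $\Om_\phi$ is comparable to $r^{2a-2}\Om$ near $x$
and to $\Om$ elsewhere. So $F=\Om_\phi^n/\Om^n$ is bounded in $L^p$. The
$g_\phi$-ball of radius $c\,\epsilon^a$ about $x$ lies in
$\{\rho_x\le\epsilon^2\}$, which has $\mu$-measure at most
$C\epsilon^{2n(1+a)}$. Thus (ii) requires $N'\ge2n(1+a)/a$. This number
tends to $N$ as $a\to1-2/p$.
\end{proof}

\begin{proposition}\label{P:torus}
Let $M=\HH^n/\ZZ^{4n}$ with its flat metric, and let $F>0$ be smooth with
$\int F\,dV=1$. There is a solution $\phi$ of \eqref{MA} whose density $F'$
satisfies $m_{F'}\le m_F$ and for which
\[
\osc\phi\ge c\,\cN(F)-C .
\]
Here $c,C$ depend only on $n$.
\end{proposition}

\begin{proof}
Let $k=1$ or $k=n$, and scale $\Om$ so that $\Om=D|q|^2$. On
$\HH^k/\ZZ^{4k}$, let $F_k$ be the continuous function which is
equimeasurable with $F$ and decreases with the distance to $0$. A fine
enough mollification $F'$ of $F_k$ satisfies $F'\ge F_k/2$ and
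$m_{F'}\le m_F$. By Alesker's theorem \cite{A}, equation \eqref{MA} is
solvable on compact flat hyperk\"ahler manifolds. Let $\phi$ be the
solution with density $F'$ on $\HH^k/\ZZ^{4k}$. Its pull-back to $M$ solves
\eqref{MA} with the pulled back density.

On the ball $\{r=|q|\le\frac14\}\subset\HH^k$ consider a radial function
$w$, and put $y=r^3w'(r)$. The eigenvalues of $Dw$ are $y/(2r^4)$, with
multiplicity $k-1$, and $y'/(8r^3)$. Let $s(r)$ be the volume of the ball
of radius $r$. For a suitable constant $c$, the formula
$y^k=c\,m_F(s(r))$ defines a $C^2$ function $w$ with
$(Dw)^k=\frac14F_k\,\Om^k$.

The function $\phi+|q|^2-w$ has no interior maximum, since at such a point
we would have $0<\Om_\phi\le Dw$, and so $F'\le F_k/4$. Comparing its
values at the centre and on the boundary, we obtain
\[
\osc\phi+\tfrac1{16}\ge\int_0^{1/4}\frac{y\,dr}{r^3}
=c\int_0^{s(1/4)}X_F(t)^{1/k}\,\frac{dt}t .
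\]
The integral over the remaining interval $(s(1/4),1)$ is bounded, because
$m_F\le1$. One of the two choices of $k$ gives the proposition.
\end{proof}

Finally, let $F$ be a smooth positive approximation to $a\,1_E$, where
$|E|=1/a$ and $a\to\infty$. Then $\cN(F)\ge c\sqrt a$, while
$\|F'\|_{L^p}\le\|F\|_{L^p}\le2a^{1-1/p}$. So the exponent $p/(2p-2)$ in
Theorem \ref{T:osc} is the best possible for every $2<p\le\infty$.

\end{document}
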